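\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.1cm,right=2.1cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lt}{\mathcal{L}^2}
\newcommand{\Bes}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\textup{\textsf{Dom}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\real}{Re}

\title{Norm and pointwise convergence in the wave extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kemppainen, Sj\"ogren and Torrea solved the wave extension problem for $L^\sigma$, $0<\sigma<1$, by a weakly convergent integral of the Schr\"odinger group of $L$. We treat all $\sigma>0$, determine exactly when this integral converges in norm, and prove that it then converges almost everywhere in space and time. For a general non-negative self-adjoint $L$, almost everywhere convergence at a prescribed time costs an extra logarithm if $\frac12\le\sigma<1$, and an iterated logarithm if $\sigma\ge1$. Both losses are optimal. We also find sharp conditions under which the Dirichlet and Neumann data are attained, in norm and almost everywhere.
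\end{abstract}

\maketitle

\section{Introduction}

An extension problem exhibits a fractional power of an operator as boundary data for a local equation in one more variable. The elliptic model is due to Caffarelli and Silvestre \cite{CS}. Stinga and Torrea \cite{ST} solved it, through the heat semigroup, for any non-negative self-adjoint operator $L$ on $\Lt=L^2(\Omega,\mu)$. Kemppainen, Sj\"ogren and Torrea \cite{KST} then studied the hyperbolic counterpart
\begin{equation}\label{WE}
\partial_t^2u+\frac{1-2\sigma}{t}\partial_tu=-Lu,\qquad u(\cdot,0)=f .
\end{equation}
Their main theorem \cite[Theorem 1]{KST} concerns $0<\sigma<1$ and the improper integral
\begin{equation}\label{subord}
u(\cdot,t)=\frac{i^\sigma t^{2\sigma}}{4^\sigma\Gamma(\sigma)}\int_0^\infty e^{-i\frac{t^2}{4s}}\,e^{-isL}f\,\frac{ds}{s^{1+\sigma}} .
\end{equation}
It says that the integral converges weakly for $f\in\dom(L^{\frac\sigma2-\frac14})$, where we read $\dom(L^a)=\Lt$ if $a\le0$. It also says that, for $f\in\dom(L^{\frac\sigma2+\frac34})$, the function $u$ is a weak solution of \eqref{WE} which attains weakly the Dirichlet value $f$ and a Neumann value proportional to $L^\sigma f$.

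Our main result is that the first of these hypotheses already gives convergence in norm and at almost every point $(x,t)$, and that this extends to all $\sigma>0$. For $\sigma\ge1$ the integral \eqref{subord} diverges unless $f=0$, so a summation method is needed. Throughout the paper we put
\[
n=\lfloor\sigma\rfloor,\qquad \theta=\sigma-n,\qquad \alpha=\frac\sigma2-\frac14,
\]
and consider the Riesz means
\begin{equation}\label{trunc}
u_\eps(\cdot,t)=\frac{i^\sigma t^{2\sigma}}{4^\sigma\Gamma(\sigma)}\int_\eps^\infty\Big(1-\frac\eps s\Big)^n e^{-i\frac{t^2}{4s}}\,e^{-isL}f\,\frac{ds}{s^{1+\sigma}} .
\end{equation}
For $\sigma<1$ these are just the truncations of \eqref{subord}.

Theorem \ref{norm} settles the questions of norm convergence by necessary and sufficient conditions. The means converge exactly when $f\in\dom(L^\alpha)$, and this suffices for the Dirichlet value to be attained. For $\sigma<1$ the Neumann value is attained exactly on $\dom(L^{\max\{\sigma,\frac\sigma2+\frac14\}})$.

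Theorem \ref{pointwise} is the core of the paper. It gives convergence of $u_\eps(x,t)$ in three senses:
\begin{itemize}
\item for almost every $(x,t)$, if $f\in\dom(L^\alpha)$;
\item for each $t$ and almost every $x$, if $\omega_\sigma(L)(1+L)^\alpha f\in\Lt$, where
\[
\omega_\sigma(\lambda)=\log(2+\lambda)\quad(\sigma<1),\qquad \omega_\sigma(\lambda)=\log\log(16+\lambda)\quad(\sigma\ge1);
\]
\item for almost every $x$ and all $t$ at once, if $f$ lies in a Besov space $\Bes^{\sigma/2}$.
\end{itemize}
It also shows that, under the second hypothesis of \cite{KST}, both initial values are attained almost everywhere. The starting point is that \eqref{trunc} is a partial Fourier integral in the variable $r=1/(4s)$, evaluated at the frequency $t^2$. Once a non-resonant part has been removed, Carleson's theorem applies for almost every $x$.

Theorem \ref{sharp} shows that all three conditions are optimal in the class of non-negative self-adjoint operators. In particular, for $\sigma\ge\frac12$ the formula can converge in norm at every time and yet diverge almost everywhere at a prescribed one.

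In Theorem \ref{laplace} we remove the factor $\omega_\sigma$ for $L=-\Delta$ on $\R^d$, except when $d\ge2$ and $\frac12\le\sigma<1$. We do not decide that case. We prove that the corresponding maximal inequality would imply the almost everywhere convergence of spherical Fourier integrals in $L^2(\R^d)$, which to our knowledge is open.

Several earlier works are close to the norm theory. The Bessel multiplier behind \eqref{subord} was identified in \cite[Section 4]{KST}. Gal\'e, Miana and Stinga \cite{GMS} solved the extension problem on a sector for generators of integrated semigroups in Banach spaces. For data in the domain of the generator they reach the boundary of the sector, which corresponds to \eqref{WE}. Elliptic extensions of order $\sigma>1$ are treated in \cite{RS,BS}, and we borrow from there the form of the Neumann operator. For the particular operator $\partial_t-i\Delta$ and $\sigma<1$, Garofalo and Staffilani \cite{GS} proved that the exponent $\max\{\sigma,\frac\sigma2+\frac14\}$ is sufficient for the Neumann limit in norm. A frequency localized subordination of the wave group to the Schr\"odinger group is used in \cite{MS}.

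We know of no earlier pointwise result for \eqref{subord} with a general $L$. The logarithmic weights come from the classical theory of orthogonal series of Rademacher, Menshov and Kaczmarz \cite[Chapter II]{Ale}, whose arguments we adapt. That theory was applied to spectral sums of self-adjoint operators in \cite{CDY}. The use of a Sobolev inequality in time to bound maximal functions is standard; see for instance \cite{Cow}.

The measure $\mu$ is $\sigma$-finite, $\|\cdot\|$ is the norm of $\Lt$, and $E$ is the spectral measure of $L$. We write $\|f\|_{(\alpha)}=\|(1+L)^{\max\{\alpha,0\}}f\|$ and $i^a=e^{i\pi a/2}$. The letter $J$ denotes a compact interval in $(0,\infty)$, possibly a point. Constants implicit in $\lesssim$ and $\sim$ may depend on $\sigma$ and $J$, but not on $L$ or $f$.

\section{The subordination formula in norm}

For $\nu\in\R$ and $z>0$ let $\kappa_\nu(z)=(iz)^\nu K_\nu(iz)$, where $K_\nu$ is the modified Bessel function. For $\nu>0$ let $m_\nu=2^{1-\nu}\kappa_\nu/\Gamma(\nu)$ and $m_\nu(0)=1$. Set
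\[
\partial_t^\sigma=\frac1{2\sigma}t^{1-2\theta}\partial_t\Big(\frac2t\partial_t\Big)^n,\qquad
c_\sigma=-i^{2\theta}\frac{\Gamma(1-\theta)}{4^\theta\,\Gamma(1+\sigma)} .
\]
For $\sigma<1$ these are the Neumann operator and the constant of \cite{KST}.

\begin{theorem}\label{norm}
Let $\sigma>0$ and $f\in\Lt$. If $f\notin\dom(L^\alpha)$, then $\|u_\eps(\cdot,t)\|\to\infty$ as $\eps\to0$, for every $t>0$. If $f\in\dom(L^\alpha)$, the following statements hold, with all limits taken in norm.
\begin{enumerate}[\upshape(a)]
\item As $\eps\to0$, $u_\eps(\cdot,t)\to u(\cdot,t):=m_\sigma(t\sqrt L)f$ locally uniformly in $t>0$. As $t\to0$, $u(\cdot,t)\to f$.
\item For every $h\in\dom(L)$ we have $(\partial_t^2+\frac{1-2\sigma}t\partial_t)\la u,h\ra=-\la u,Lh\ra$. For $k\ge1$, $u\in C^k((0,\infty);\Lt)$ if and only if $f\in\dom(L^{\alpha+\frac k2})$. Further, $u(\cdot,t)\in\dom(L)$ if and only if $f\in\dom(L^{\alpha+1})$, and then \eqref{WE} holds in $\Lt$.
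\item The function $u$ is of class $C^{n+1}$ and $\partial_t^\sigma u(\cdot,t)$ converges as $t\to0$ if and only if $f\in\dom(L^{\max\{\sigma,\alpha+\frac{n+1}2\}})$. The limit is $c_\sigma L^\sigma f$.
\item For $\sigma<1$, the quotient $t^{-2\sigma}(u(\cdot,t)-f)$ converges as $t\to0$ if and only if $f\in\dom(L^\sigma)$. The limit is $c_\sigma L^\sigma f$.
\end{enumerate}
\end{theorem}

We need some standard facts from \cite[Chapter 5]{Leb}. First,
\begin{equation}\label{bessel}
\kappa_\nu'=z\kappa_{\nu-1},\qquad \kappa_{-\nu}=(iz)^{-2\nu}\kappa_\nu,\qquad
\kappa_\nu(z)=\sqrt{\tfrac\pi2}\,(iz)^{\nu-\frac12}e^{-iz}\big(1+O(z^{-1})\big)\quad(z\to\infty).
\end{equation}
As $z\to0$ we have $m_\nu(z)\to1$ and $\kappa_0(z)=O(\log\frac1z)$. Moreover $\kappa_\nu$ has no zeros, since $K_\nu(iz)$ is a multiple of $J_\nu(z)-iY_\nu(z)$. Consequently, for $\nu>0$,
\begin{equation}\label{size}
|m_\nu(z)|\sim(1+z)^{\nu-\frac12},\qquad
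|m_\nu'(z)|\lesssim\begin{cases}1+z^{2\nu-1},&z\le1,\\ z^{\nu-\frac12},&z\ge1.\end{cases}
\end{equation}

Substitute $r=1/(4s)$ and $N=1/(4\eps)$ in \eqref{trunc}; this relation between $N$ and $\eps$ is kept throughout. We get $u_\eps(\cdot,t)=M_N(t,L)f$, where
\[
M_N(t,\lambda)=\frac{i^\sigma t^{2\sigma}}{\Gamma(\sigma)}\int_0^N\Big(1-\frac rN\Big)^ne^{-i\varphi(r)}r^{\sigma-1}\,dr,\qquad \varphi(r)=t^2r+\frac\lambda{4r} .
\]
With $y=\lambda/(4r^2)$ we have $\varphi'=t^2-y$, so the stationary point is $r_0=\sqrt\lambda/(2t)$.

Given $J$, fix $\psi\in C_c^\infty(0,\infty)$ equal to $1$ near $\{t^2:t\in J\}$. Fix also a smooth $\eta$ with $1_{[2,\infty)}\le\eta\le1_{[1,\infty)}$. The \emph{resonant part} of the integral is described by
\[
T_N=\int_0^Ne^{-i\varphi}\eta(r)\psi(y)r^{\sigma-1}\,dr,\qquad
R_N=\int_0^N\Big(1-\frac rN\Big)^ne^{-i\varphi}\eta(r)\psi(y)r^{\sigma-1}\,dr .
\]
By Fubini's theorem,
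\begin{equation}\label{average}
R_N=T_N\quad(n=0),\qquad R_N=\int_0^1n(1-v)^{n-1}T_{vN}\,dv\quad(n\ge1).
\end{equation}

\begin{lemma}\label{decomp}
For $t\in J$ and $\lambda\ge0$ we have $M_N=\frac{i^\sigma t^{2\sigma}}{\Gamma(\sigma)}(R_N+A_N+B_N)$ with
\[
A_N=\sum_{j=0}^n\int_0^N\Big(\frac rN\Big)^je^{-i\varphi(r)}a_j(r)\,dr,\qquad B_N=e^{-i\varphi(N)}b(N).
\]
Here $a_j$ and $b$ depend also on $t$ and $\lambda$, the function $b$ vanishes on $(0,1]$, and
\[
|a_j(r)|\lesssim\min\{r^{\sigma-1},r^{\theta-2}\},\qquad |b(N)|+N|b'(N)|\lesssim N^{\theta-1}(1+\lambda N^{-2})^{-1}.
\]
\end{lemma}

\begin{proof}
Suppose that $a$ is smooth and vanishes near $0$, and that $\varphi'\neq0$ on its support. Put $Da=(a/i\varphi')'$ and integrate by parts $n+1$ times. Since $(1-r/N)^n$ vanishes to order $n$ at $N$, only the last boundary term survives, and
\begin{equation}\label{parts}
\int_0^N\Big(1-\frac rN\Big)^ne^{-i\varphi}a\,dr
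=\frac{(-1)^{n+1}n!\,e^{-i\varphi(N)}a(N)}{N^n(i\varphi'(N))^{n+1}}
+\sum_{j=0}^n\binom nj\frac{(-1)^j}{N^j}\int_0^Ne^{-i\varphi}D^{n+1}(r^ja)\,dr .
\end{equation}
Take $a=\eta(r)(1-\psi(y))r^{\sigma-1}$. On its support $|\varphi'|\sim1+y$. As $r\partial_r$ acts on functions of $y$ as $-2y\partial_y$, we have there
\[
|(r\partial_r)^la|\lesssim r^{\sigma-1},\qquad |(r\partial_r)^l(1/\varphi')|\lesssim(1+y)^{-1},\qquad l\ge0 .
\]
This gives the bounds for the boundary term, and also $|D^{n+1}(r^ja)|\lesssim r^{j+\theta-2}$. It remains to take
\[
a_j=(-1)^j\binom nj\Big((1-\eta)r^{\sigma-1}+r^{-j}D^{n+1}(r^ja)\Big).\qedhere
\]
\end{proof}

Choose $C_0\ge1$ so that $\psi(y)=0$ unless $C_0^{-1}\le r/\sqrt\lambda\le C_0$. In particular the resonant part vanishes for $\lambda<C_0^{-2}$.

\begin{lemma}\label{corput}
For $t\in J$, $\lambda>0$ and every interval $I\subset(0,\infty)$,
\[
\Big|\int_Ie^{-i\varphi}\eta(r)\psi(y)r^{\sigma-1}\,dr\Big|\lesssim\lambda^{\frac{\sigma-1}2}\min\Big\{|I|,\ \lambda^{\frac14},\ \frac{\sqrt\lambda}{\dist(I,r_0)}\Big\}.
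\]
\end{lemma}

\begin{proof}
We may assume that $r\sim\sqrt\lambda$ on $I$. The supremum and the total variation of the amplitude are $O(\lambda^{(\sigma-1)/2})$. Moreover $\varphi''\sim\lambda^{-1/2}$ and $|\varphi'|\sim|r-r_0|/\sqrt\lambda$. The first bound is now trivial, and the other two are van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste}.
\end{proof}

\begin{prop}\label{scalar}
Let $t\in J$, $\lambda\ge0$ and $\delta=(1-\theta)/2$. Then $|M_N(t,\lambda)|\lesssim1+(1+\lambda)^\alpha$ for all $N$, and $|M_N(t,\lambda)|\lesssim1$ for $N\le\sqrt\lambda/C_0$. For $N\ge1$,
\begin{equation}\label{rate}
|M_N(t,\lambda)-m_\sigma(t\sqrt\lambda)|\lesssim N^{-\delta}+(1+\lambda)^\alpha\frac{\sqrt\lambda}N .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{decomp}, $A_N$ and $B_N$ are bounded. With $A_\infty=\int_0^\infty e^{-i\varphi}a_0\,dr$ we also have, for $N\ge1$,
\[
|A_N-A_\infty|+|B_N|\lesssim N^{\theta-1}\log(eN)\lesssim N^{-\delta}.
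\]
By Lemma \ref{corput}, $|T_N|\lesssim(1+\lambda)^\alpha$. Further, $T_N=0$ for $N\le\sqrt\lambda/C_0$ and $T_N=T_\infty$ for $N\ge C_0\sqrt\lambda$. Thus \eqref{average} gives $|R_N-T_\infty|\lesssim(1+\lambda)^\alpha\sqrt\lambda/N$. It only remains to identify the limit of $M_N$.

For $\rho>0$, Fubini's theorem gives
\[
\frac{i^\sigma t^{2\sigma}}{\Gamma(\sigma)}\int_0^\infty e^{-\rho r}e^{-i\varphi}r^{\sigma-1}\,dr=\int_0^\infty\frac{\rho^{n+1}N^n}{n!}e^{-\rho N}M_N\,dN ,
\]
and the right-hand side tends to $\lim M_N$ as $\rho\to0$. The formula
\[
\int_0^\infty e^{-pr-q/r}r^{\sigma-1}\,dr=2(q/p)^{\sigma/2}K_\sigma(2\sqrt{pq})
\]
of \cite[(5.10.25)]{Leb} extends by analyticity and continuity to $\real p>0$, $\real q\ge0$, $q\neq0$. For $q=0$ the integral is $\Gamma(\sigma)p^{-\sigma}$. Taking $p=\rho+it^2$ and $q=i\lambda/4$, we see that the left-hand side above tends to $m_\sigma(t\sqrt\lambda)$.
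\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
By Proposition \ref{scalar} and Fatou's lemma,
\[
\liminf_{\eps\to0}\|u_\eps(\cdot,t)\|^2\ge\int|m_\sigma(t\sqrt\lambda)|^2\,dE_{f,f}(\lambda).
\]
By \eqref{size} this is infinite if $f\notin\dom(L^\alpha)$. If $f\in\dom(L^\alpha)$, then (a) follows from the same two results by dominated convergence.

For $\lambda>0$, \eqref{bessel} gives
\begin{equation}\label{deriv}
\Big(\frac1t\partial_t\Big)^km_\sigma(t\sqrt\lambda)=\frac{2^{1-\sigma}}{\Gamma(\sigma)}\lambda^k\kappa_{\sigma-k}(t\sqrt\lambda).
\end{equation}
For $t\in J$ this is bounded when $\lambda\le1$, and of modulus comparable to $\lambda^{\alpha+k/2}$ when $\lambda\ge1$. Hence $f\in\dom(L^{\alpha+k/2})$ implies $u\in C^k$, by dominated convergence. Conversely, if $u\in C^k$, the norms of $E([0,K])(t^{-1}\partial_t)^ku(\cdot,t)$ are bounded in $K$, which forces $f\in\dom(L^{\alpha+k/2})$. The criterion for $u(\cdot,t)\in\dom(L)$ is immediate from \eqref{size}. From \eqref{bessel} we also get $(z^{1-2\sigma}\kappa_\sigma')'=-z^{1-2\sigma}\kappa_\sigma$, so \eqref{WE} holds in $\Lt$ when $f\in\dom(L^{\alpha+1})$. For general $f\in\dom(L^\alpha)$, apply this to $(1+L)^{-1}f$ and pair with $(1+L)h$. This proves (b).

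Take $k=n+1$ in \eqref{deriv} and use $\kappa_{\theta-1}=(iz)^{2\theta-2}\kappa_{1-\theta}$. The result, valid also for $\lambda=0$, is
\begin{equation}\label{neumann}
\partial_t^\sigma\,m_\sigma(t\sqrt\lambda)=c_\sigma\lambda^\sigma m_{1-\theta}(t\sqrt\lambda).
\end{equation}
The condition in (c) is therefore necessary, by (b) and Fatou's lemma. It implies that $L^\sigma f\in\dom(L^{\frac{1-\theta}2-\frac14})$. So it is sufficient, by (b) and by (a) with $1-\theta$ in place of $\sigma$.

Finally let $\sigma<1$. Integrating \eqref{neumann}, we find that $t^{-2\sigma}(m_\sigma(t\sqrt\lambda)-1)\to c_\sigma\lambda^\sigma$ as $t\to0$. By \eqref{size}, $|m_\sigma(z)-1|\lesssim z^{2\sigma}$ for all $z$. Dominated convergence and Fatou's lemma give (d).
\end{proof}

\begin{remark}
For $\sigma\ge1$ and $f\neq0$, the integral \eqref{subord} does not converge even weakly. Indeed, as $N\to\infty$,
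\[
\Big|\int_N^{N+\pi/t^2}e^{-it^2r}\la e^{-iL/(4r)}f,f\ra\, r^{\sigma-1}\,dr\Big|=N^{\sigma-1}\big(2t^{-2}\|f\|^2+o(1)\big).
\]
\end{remark}

\section{Almost everywhere convergence}

We use jointly measurable versions of $e^{-isL}f(x)$ and of the other $\Lt$-valued functions below. By Minkowski's inequality, for almost every $x$ the integral \eqref{trunc} converges absolutely for all $\eps$ and $t$. It defines a continuous function $u_\eps(x,t)$ of $(\eps,t)$. Limits and suprema may thus be taken along rational $N$, which allows us to use identities in $\Lt$ pointwise.

Let $P_0=E([0,4))$ and $P_k=E([4^k,4^{k+1}))$ for $k\ge1$. We say that $f\in\Bes^a$ if $\sum_k4^{ka}\|P_kf\|<\infty$. Thus $\dom(L^{a'})\subset\Bes^a\subset\dom(L^a)$ for $0<a<a'$.

\begin{theorem}\label{pointwise}
Let $\sigma>0$ and $f\in\Lt$, and write $u^*(x,t)=\sup_{\eps>0}|u_\eps(x,t)|$.
\begin{enumerate}[\upshape(a)]
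\item If $f\in\dom(L^\alpha)$, then $u_\eps(x,t)\to u(x,t)$ for almost every $(x,t)\in\Omega\times(0,\infty)$, and
\[
\int_J\|u^*(\cdot,t)\|^2\,dt\lesssim\|f\|_{(\alpha)}^2 .
\]
\item If $\omega_\sigma(L)(1+L)^\alpha f\in\Lt$, which is automatic for $\sigma<\frac12$, then for every $t>0$ we have $u_\eps(x,t)\to u(x,t)$ for almost every $x$, and
\[
\|u^*(\cdot,t)\|\lesssim\|f\|+\|\omega_\sigma(L)(1+L)^\alpha f\|,\qquad t\in J .
\]
\item If $f\in\Bes^{\sigma/2}$, then for almost every $x$ the means $u_\eps(x,t)$ converge locally uniformly in $t>0$, and the limit $u(x,t)$ tends to $f(x)$ as $t\to0$. If $f\in\Bes^{(\sigma+n+1)/2}$, then for almost every $x$ also $u(x,\cdot)\in C^{n+1}(0,\infty)$, and $\partial_t^\sigma u(x,t)\to c_\sigma L^\sigma f(x)$ as $t\to0$.
\end{enumerate}
\end{theorem}

Two classical theorems enter the proof.
\begin{itemize}
\item \emph{Carleson--Hunt} (\cite{Car}, \cite[Chapter 6]{Gra}). If $g\in L^2(0,\infty)$, then $\int_0^Ne^{-i\tau r}g(r)\,dr$ converges as $N\to\infty$ for almost every $\tau$. The supremum over $N$ of its modulus has $L^2(d\tau)$ norm at most $C\|g\|_2$.
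\item \emph{Rademacher--Menshov} (\cite[Section 2.3]{Ale}, \cite[Theorem 2.1]{CDY}). If $w_0,w_1,\dots$ are orthogonal in $\Lt$ and $S=\sum\log^2(j+2)\|w_j\|^2<\infty$, then $\sum w_j$ converges almost everywhere. The supremum of the moduli of its partial sums has norm at most $C\sqrt S$.
\end{itemize}
We also use an elementary inequality. If $h\colon I\to\Lt$ is a primitive of a Bochner integrable function $h'$ on a compact interval, then $h(x,\cdot)$ is absolutely continuous for almost every $x$. Differentiating $|h(x,\cdot)|^2$, we get for any $r_1\in I$
\begin{equation}\label{sobolev}
\big\|\sup_I|h|\big\|^2\le\|h(r_1)\|^2+2\int_I\|h\|\,\|h'\| .
\end{equation}

From now on $A_N$, $B_N$, $R_N$ and $T_N$ also denote the operators obtained by replacing $\lambda$ by $L$, and $I_j=[2^j,2^{j+1}]$. The term $B_N$ contains the Schr\"odinger group at time $\eps$ without any averaging. The next lemma shows that its maximal function nevertheless costs no more regularity than norm convergence does.

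\begin{lemma}\label{nonres}
Let $t\in J$ and $f\in\dom(L^\alpha)$. Then $A_Nf$ and $B_Nf$ converge almost everywhere as $N\to\infty$, and
\[
\big\|\sup_N|A_Nf|\big\|+\big\|\sup_N|B_Nf|\big\|\lesssim\|f\|_{(\alpha)} .
\]
\end{lemma}

\begin{proof}
We have $A_Nf=\sum_j\int_0^N(r/N)^jh_j(r)\,dr$, where $\int_0^\infty\|h_j(r)\|\,dr\lesssim\|f\|$ by Lemma \ref{decomp}. Hence $x\mapsto\int_0^\infty|h_j(x,r)|\,dr$ has norm $O(\|f\|)$. The claims about $A_N$ follow by dominated convergence in $r$.

For $B_N$, fix $j,k\ge0$ and let $h(N)=e^{it^2N}B_NP_kf$. Lemma \ref{decomp} shows that on $I_j$
\[
\|h\|\lesssim\Lambda,\qquad\|h'\|\lesssim(2^{-j}+4^{k-j})\Lambda,\qquad\text{where }\ \Lambda=\frac{2^{j(\theta-1)}}{1+4^{k-j}}\|P_kf\| .
\]
By \eqref{sobolev}, $\|\sup_{I_j}|h|\|\lesssim\Lambda+2^{k-j/2}\Lambda$. Since $|\theta-\frac12|\le\frac12$ and $\theta\le\sigma$,
\[
2^{k-j/2}\Lambda\le2^{j(\theta-\frac12)}2^{-|k-j|}\|P_kf\|\le2^{-|k-j|/2}\,4^{k\alpha}\|P_kf\| .
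\]
Summation in $k$ yields
\[
\big\|\sup_{N\in I_j}|B_Nf|\big\|\lesssim(j+1)2^{j(\theta-1)}\|f\|+\sum_k2^{-|k-j|/2}\,4^{k\alpha}\|P_kf\| .
\]
By Young's inequality the right-hand side has $\ell^2$ norm $O(\|f\|_{(\alpha)})$ in $j$. This gives the maximal bound and shows that $B_Nf\to0$ almost everywhere.
\end{proof}

\begin{lemma}\label{continuous}
Let $\nu>0$ and $g\in\Bes^{\nu/2}$. Then $m_\nu(t\sqrt L)g(x)$ has a version which, for almost every $x$, is continuous in $t\ge0$ and equals $g(x)$ at $t=0$.
\end{lemma}

\begin{proof}
Fix $T>0$ and let $h_k(t)=m_\nu(t\sqrt L)P_kg$. By \eqref{size}, $h_k'$ is integrable on $(0,T)$, and there
\[
\|h_k\|\,\|h_k'\|\lesssim2^k\big((1+2^kt)^{2\nu-1}+(2^kt)^{2\nu-1}\big)\|P_kg\|^2,
\]
with a constant depending on $\nu$ and $T$. So \eqref{sobolev} with $r_1=0$ gives $\|\sup_{[0,T]}|h_k|\|\lesssim2^{k\nu}\|P_kg\|$. Thus for almost every $x$ the series $\sum_kh_k(x,\cdot)$ of continuous functions converges uniformly on $[0,T]$.
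\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
In each case, Theorem \ref{norm} identifies the pointwise limit once it exists. For (a) and (b), Lemmas \ref{decomp} and \ref{nonres} leave only $R_Nf$ to be considered. By \eqref{average}, convergence and maximal bounds for $T_Nf$ pass to $R_Nf$. We have
\[
T_Nf(x)=\int_0^Ne^{-it^2r}G(x,r)\,dr,\qquad G(\cdot,r)=\eta(r)r^{\sigma-1}\psi\Big(\frac L{4r^2}\Big)e^{-iL/(4r)}f,
\]
and $G$ does not depend on $t\in J$. For $j\ge0$ put
\[
Q_j=E([C_0^{-2}4^j,C_0^24^{j+1}]),\qquad\gamma_j=2^{j(\sigma-\frac12)}\|Q_jf\|,\qquad W_I=\int_Ie^{-it^2r}G(\cdot,r)\,dr .
\]
Then $G(\cdot,r)=Q_jG(\cdot,r)$ for $r\in I_j$. Using Lemma \ref{corput} for the second estimate, we obtain
\begin{equation}\label{block}
\int_{I_j}\|G(\cdot,r)\|^2\,dr\lesssim\gamma_j^2,\qquad\|W_I\|\lesssim\gamma_j\quad\text{for every interval }I\subset I_j .
\end{equation}
Since the spectral intervals have bounded overlap, $\sum\gamma_j^2\lesssim\|f\|_{(\alpha)}^2$.

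\textbf{Part I}: \emph{Proof of \textup{(a)}.} By \eqref{block}, $G\in L^2(\Omega\times(0,\infty))$ with norm $O(\|f\|_{(\alpha)})$. For almost every $x$, apply the Carleson--Hunt theorem to $G(x,\cdot)$ with $\tau=t^2$. By Fubini's theorem, for almost every $t\in J$ the functions $T_Nf$ converge almost everywhere in $\Omega$, and
\[
\int_J\big\|\sup_N|T_Nf|\big\|^2\,dt\lesssim\|f\|_{(\alpha)}^2 .
\]
The set of $(x,t)$ where $u_\eps(x,t)$ converges is measurable, so another use of Fubini's theorem proves (a).

\textbf{Part II}: \emph{Proof of \textup{(b)} for $\sigma<1$.} Let $\ell$ be one of $1,2,4,\dots,2^j$, and let $\mathcal D_\ell$ be the partition of $I_j$ into intervals of length $\ell$. We claim that
\begin{equation}\label{level}
\sum_{I\in\mathcal D_\ell}\|W_I\|^2\lesssim\gamma_j^2 .
\end{equation}
Fix $\lambda\sim4^j$. For each integer $l\ge0$, there are $O(1)$ intervals $I\in\mathcal D_\ell$ with $l\ell\le\dist(I,r_0)<(l+1)\ell$. By Lemma \ref{corput}, the sum of the squared moduli of the multipliers that define the $W_I$ is at most a constant times
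\[
4^{j(\sigma-1)}\Big(2^j+\ell^2\sum_{l\ge1}\min\Big\{1,\frac{2^j}{l\ell^2}\Big\}^2\Big)\lesssim4^{j(\sigma-1)}2^j .
\]
Here we used that $\sum_{l\ge1}\min\{1,X/l\}^2\lesssim X$ for all $X>0$. The spectral theorem now gives \eqref{level}.

For $N\in I_j$, the interval $[2^j,N]$ is the union of at most one member of each $\mathcal D_\ell$ and a part of a member of $\mathcal D_1$. Therefore
\[
\sup_{N\in I_j}|T_Nf-T_{2^j}f|\le\sum_\ell\Big(\sum_{I\in\mathcal D_\ell}|W_I|^2\Big)^{1/2}+\Big(\int_{I_j}|G(\cdot,r)|^2\,dr\Big)^{1/2}.
\]
The norm of this function is $O((j+2)\gamma_j)$, and
\[
\sum_j(j+2)^2\gamma_j^2\lesssim\|\omega_\sigma(L)(1+L)^\alpha f\|^2 .
\]
So these oscillations tend to zero almost everywhere, and their supremum obeys the required bound. By the Cauchy--Schwarz inequality, $\sum_j\|W_{I_j}\|\lesssim\|\omega_\sigma(L)(1+L)^\alpha f\|$ as well. This takes care of the sequence $T_{2^j}f=\sum_{i<j}W_{I_i}$.

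\textbf{Part III}: \emph{Proof of \textup{(b)} for $\sigma\ge1$.} Let $Z_N=T_Nf-T_{2^j}f$ for $2^j\le N<2^{j+1}$, and $Z_N=0$ for $N<1$. By \eqref{block},
\[
\int_0^\infty\|Z_\rho\|^2\,\frac{d\rho}\rho\lesssim\sum_j\gamma_j^2\lesssim\|f\|_{(\alpha)}^2 .
\]
The contribution of $Z$ to the average \eqref{average} is at most
\[
n\Big(\int_0^N\frac\rho N\,|Z_\rho|^2\,\frac{d\rho}\rho\Big)^{1/2}.
\]
This tends to zero almost everywhere, and its supremum over $N$ has norm $O(\|f\|_{(\alpha)})$. It is thus enough to treat the sequence $T_{2^j}f=\sum_{i<j}W_{I_i}$.

There is an integer $q$, depending only on $C_0$, such that $W_{I_i}\perp W_{I_j}$ for $|i-j|\ge q$. Moreover
\[
\sum_j\log^2(j+2)\gamma_j^2\lesssim\|\omega_\sigma(L)(1+L)^\alpha f\|^2 .
\]
The Rademacher--Menshov theorem, applied to each residue class modulo $q$, completes the proof of (b).

\textbf{Part IV}: \emph{Proof of \textup{(c)}.} Write $r^{\sigma-1}e^{-iL/(4r)}f=g(r)+h(r)$, where
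\[
g=\sum_kg_k,\qquad g_k(r)=\eta(2^{-k}r)r^{\sigma-1}e^{-iL/(4r)}P_kf .
\]
The sum is locally finite, so $g$ is smooth, and it vanishes for $r\le1$. Clearly $\int_0^\infty\|h\|\,dr\lesssim\sum_k2^{k\sigma}\|P_kf\|<\infty$. Each $g_k$ is supported in $r\ge2^k$ and satisfies
\[
\|g_k^{(l)}(r)\|\lesssim r^{\sigma-1}(r^{-1}+4^kr^{-2})^l\|P_kf\|,\qquad0\le l\le n+1 .
\]
Since $n\le\sigma<n+1$, it follows for $0\le j\le n$ that
\[
\int_0^\infty\Big(\|r^{-j}(r^jg_k)^{(n+1)}\|+\|(r^{-n}g_k)'\|\Big)\,dr\lesssim2^{k\sigma}\|P_kf\| .
\]
Hence for almost every $x$ the functions $h$, $r^{-j}(r^jg)^{(n+1)}$ and $(r^{-n}g)'$ are integrable in $r$. In particular $r^{-n}g(x,r)$ has a limit as $r\to\infty$. This limit is zero almost everywhere, because $\|r^{-n}g(r)\|\le r^{\theta-1}\|f\|$.

For such $x$, apply \eqref{parts} with the phase $t^2r$ and $a=g(x,\cdot)$. By dominated convergence, $u_\eps(x,t)$ converges locally uniformly in $t>0$. For almost every $x$, the limit agrees at all rational $t$, and so at all $t>0$, with the version of $m_\sigma(t\sqrt L)f$ in Lemma \ref{continuous}. It therefore tends to $f(x)$.

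If $f\in\Bes^{(\sigma+n+1)/2}$, then $u\in C^{n+1}((0,\infty);\Lt)$ by Theorem \ref{norm}. So for almost every $x$ the function $u(x,\cdot)$ has a locally absolutely continuous $n$th derivative. By \eqref{neumann}, $\partial_t^\sigma u=c_\sigma m_{1-\theta}(t\sqrt L)L^\sigma f$, and $L^\sigma f\in\Bes^{(1-\theta)/2}$. Lemma \ref{continuous} with $\nu=1-\theta$ finishes the proof.
\end{proof}

\section{Sharpness of the pointwise results}

For $\sigma\le\frac12$, part (a) of Theorem \ref{pointwise} imposes no condition on $f$, and the same is true of part (b) for $\sigma<\frac12$. In all other cases there are counterexamples just below the stated conditions. Let $L_\T=-d^2/dx^2$ on the circle $\T$.

\begin{theorem}\label{sharp}
Let $w$ be a positive function on $[0,\infty)$.
\begin{enumerate}[\upshape(a)]
\item Let $\sigma>\frac12$, $L=L_\T$, and $w(\lambda)\to0$ as $\lambda\to\infty$. There is $f\in\Lt$ with $w(L)(1+L)^\alpha f\in\Lt$ such that $u^*(x,t)=\infty$ for all $x$ and all $t>0$.
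\item Let $\sigma\ge\frac12$ and $t>0$, and let $w$ be non-decreasing with $w=o(\omega_\sigma)$ at infinity. There are a non-negative self-adjoint $L$ on $L^2(0,1)$ and $f\in\Lt$ with $w(L)(1+L)^\alpha f\in\Lt$ such that $u_\eps(x,t)$ diverges for almost every $x$.
\item Let $\sigma>0$ and $L=L_\T$. There is $f$ with $(4^{k\sigma/2}\|P_kf\|)_k\in\ell^q$ for all $q>1$ such that, for almost every $x$, the function $u(x,\cdot)$ is essentially unbounded on every interval. The same holds for $\partial_t^\sigma u$, with $(\sigma+n+1)/2$ in place of $\sigma/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $f=\sum_{j\ge1}\beta_je^{ik_jx}$ with $\beta_j=jk_j^{-2\alpha}$. We choose integers $k_j$ and numbers $N_j\ge1$, both increasing, in the order $k_1,N_1,k_2,N_2,\dots$. Put $N_0=1$. Take $k_j$ so large that $jw(k_j^2)\le2^{-j}$ and $\beta_jN_{j-1}^\sigma\le2^{-j}$. Then use \eqref{rate} to take $N_j$ so large that
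\[
|M_{N_j}(t,k_l^2)-m_\sigma(tk_l)|\le1\qquad\text{for }l\le j\text{ and }1/j\le t\le j .
\]
The function $f$ has the required regularity. Trivially $|M_N(t,\lambda)|\le t^{2\sigma}N^\sigma/\Gamma(1+\sigma)$. So for fixed $t$ and $j\to\infty$,
\[
M_{N_j}(t,L)f(x)=\sum_{l\le j}\beta_lm_\sigma(tk_l)e^{ik_lx}+O(1).
\]
By \eqref{size} the $l$th term has modulus comparable to $l$, so these sums are unbounded.

(b) We construct $\lambda_k\nearrow\infty$ and $N_l\nearrow\infty$ such that $\omega_\sigma(\lambda_k)\sim\log(k+1)$ and
\begin{equation}\label{errors}
\sup_{k\ge1}\sum_{l\ge1}|e_{l,k}|^2<\infty,\qquad\text{where }\ e_{l,k}=\frac{M_{N_l}(t,\lambda_k)}{m_\sigma(t\sqrt{\lambda_k})}-1_{\{k\le l\}} .
\end{equation}
Note that $|m_\sigma|\gtrsim1$, since $\sigma\ge\frac12$.

Let first $\sigma<1$. As observed in \cite[proof of Lemma 2]{KST}, the function
\[
\frac{r^{\sigma-1}}{\varphi'(r)}=\frac{r^{\sigma+1}}{t^2(r^2-r_0^2)}
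\]
is monotone on each side of $r_0$. It tends to zero at $0$ and at $\infty$. Integrating by parts over $(0,N)$ if $N<r_0$, and over $(N,\infty)$ if $N>r_0$, we get
\begin{equation}\label{jump}
|M_N(t,\lambda)-1_{\{N>r_0\}}m_\sigma(t\sqrt\lambda)|\lesssim\frac{N^\sigma}{|N-r_0|},\qquad\lambda>0 .
\end{equation}
Take $p=2/(1-\sigma)$, $\lambda_k=(2tk^p)^2$ and $N_l=(l+\frac12)^p$. The stationary point for $\lambda_k$ is $k^p$, and $|N_l-k^p|\ge\frac12l^{p-1}$. Thus $|e_{l,k}|\lesssim l^{p\sigma-p+1}=l^{-1}$.

For $\sigma\ge1$ take $\lambda_k=4^k$ and $N_l=2^l/C_0$. By Proposition \ref{scalar} all the $e_{l,k}$ are uniformly bounded. When $N_l\ge1$, the same proposition gives $|e_{l,k}|\lesssim2^{-l\delta}+2^{k-l}$ for $k\le l$, and $|e_{l,k}|\lesssim4^{-k\alpha}\le2^{-l/2}$ for $k>l$. So \eqref{errors} holds in both cases.

Now $w(\lambda_k)^2$ is non-decreasing and $o(\log^2k)$. For any such sequence, Menshov's theorem (\cite{Men}, \cite[Section 2.4]{Ale}) provides an orthonormal system $(\phi_k)$ in $L^2(0,1)$ and real $\beta_k$ such that $\sum\beta_k^2w(\lambda_k)^2<\infty$ while $\sum\beta_k\phi_k$ diverges almost everywhere. Define $L\phi_k=\lambda_k\phi_k$, and $L=0$ on the orthogonal complement of the system. Let
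\[
f=\sum_k\frac{\beta_k}{m_\sigma(t\sqrt{\lambda_k})}\phi_k .
\]
By \eqref{size}, $f$ has the required regularity. By \eqref{errors},
\[
\sum_l\Big\|M_{N_l}(t,L)f-\sum_{k\le l}\beta_k\phi_k\Big\|^2=\sum_k\beta_k^2\sum_l|e_{l,k}|^2<\infty .
\]
The differences thus tend to zero almost everywhere, and $M_{N_l}(t,L)f$ diverges almost everywhere.

(c) The real part of $h_0(x)=\sum_{k\ge2}e^{ikx}/(k\log k)$ is bounded below and tends to $+\infty$ as $x\to0$; see \cite[Chapter V]{Zyg}. If $(x_j)_{j\ge1}$ is dense in $\T$, then $h=\sum_j2^{-j}h_0(\cdot-x_j)$ is essentially unbounded on every interval, and $|\hat h(k)|\le1/(k\log k)$ for $k\ge2$. For $\nu>0$ let
\[
g_\nu=\sum_{k\ge2}k^{\frac12-\nu}\hat h(k)e^{ikx}.
\]
Then $2^{l\nu}\|P_lg_\nu\|\lesssim1/(l+1)$. By \eqref{bessel}, $m_\nu(t\sqrt L)g_\nu(x)$ is a non-zero multiple of $t^{\nu-\frac12}h(x-t)$ plus a series which converges absolutely and locally uniformly in $t>0$. For the first claim take $f=g_\sigma$. For the second take $f=L^{-\sigma}g_{1-\theta}$ and use \eqref{neumann}.
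\end{proof}

\section{Fixed times in the case of the Laplacian}

Let $L=-\Delta$ on $\R^d$ and fix $t>0$. We ask whether
\begin{equation}\label{nolog}
\|u^*(\cdot,t)\|\lesssim\|f\|_{(\alpha)},\qquad f\in\dom(L^\alpha).
\end{equation}
Theorem \ref{pointwise}(b) gives convergence on a dense subspace. So \eqref{nolog} implies that $u_\eps(x,t)\to u(x,t)$ for almost every $x$ and every $f\in\dom(L^\alpha)$. Let $S_\rho$ be the Fourier multiplier with symbol $1_{\{|\xi|<\rho\}}$.

\begin{theorem}\label{laplace}
The estimate \eqref{nolog} holds if $\sigma\notin[\frac12,1)$ or $d=1$. If it holds for some $\sigma\in[\frac12,1)$ in dimension $d$, then $g\mapsto\sup_{\rho>0}|S_\rho g|$ is bounded on $L^2(\R^d)$.
\end{theorem}

\begin{proof}
We take $J=\{t\}$. The case $\sigma<\frac12$ is contained in Theorem \ref{pointwise}(b).

Let $\sigma\ge1$. By Part III of the proof of Theorem \ref{pointwise}, it suffices to bound $\sup_j|T_{2^j}f|$. The sum $W=\sum_iW_{I_i}$ has norm $O(\|f\|_{(\alpha)})$ by almost orthogonality. Since $W_{I_i}$ has its spectrum where $\lambda\sim4^i$,
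\[
\|T_{2^j}f-e^{-4^{-j}L}W\|\le\sum_{i<j}\|(1-e^{-4^{-j}L})W_{I_i}\|+\sum_{i\ge j}\|e^{-4^{-j}L}W_{I_i}\|\lesssim\sum_i4^{-|i-j|}\gamma_i .
\]
This has $\ell^2$ norm $O(\|f\|_{(\alpha)})$ in $j$. Finally, $\sup_j|e^{-4^{-j}L}W|$ is dominated by the Hardy--Littlewood maximal function of $W$.

Let $d=1$ and $\frac12\le\sigma<1$. By Lemma \ref{nonres} it suffices to bound $\sup_N|T_Nf|$. Put
\[
g=\Big(\frac L{4t^2}\Big)^\alpha f,\qquad\tilde\psi(y)=\Big(\frac{t^2}y\Big)^\alpha\psi(y).
\]
Then $r^{\sigma-1}\psi(L/4r^2)f=r^{-1/2}\tilde\psi(L/4r^2)g$. So $T_Nf$ is the resonant part of order $\frac12$ for $g$, with $\tilde\psi$ in place of $\psi$. When $n=0$, the proof of Lemma \ref{decomp} needs only that $(1-\psi(y))/(t^2-y)$ is smooth and that it and its derivatives under $y\partial_y$ are $O((1+y)^{-1})$. This remains true for $\tilde\psi$, because $\tilde\psi(t^2)=1$. By Lemma \ref{nonres} we may therefore replace $T_Nf$ by
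\[
V_Ng=\int_0^Ne^{-it^2r}e^{-iL/(4r)}g\,\frac{dr}{\sqrt r},
\]
and must show that $\|\sup_N|V_Ng|\|\lesssim\|g\|$. We may assume that $g$ is a Schwartz function. The operator $e^{-iL/(4r)}$ is convolution with $(r/\pi i)^{1/2}e^{irv^2}$. Integrating in $r$ and using partial fractions, we find
\begin{align*}
V_Ng(x)&=\frac1{i\sqrt{\pi i}}\int_\R\frac{e^{iN(v^2-t^2)}-1}{v^2-t^2}\,g(x-v)\,dv\\
&=\frac1{2it\sqrt{\pi i}}\sum_\pm\pm\int_\R\frac{e^{iN(v^2\pm2tv)}-1}v\,g(x\mp t-v)\,dv .
\end{align*}
By Lie's polynomial Carleson theorem (\cite{Lie}; see \cite{ZK} for the version on the line), the operator
\[
g\mapsto\sup_{a,b\in\R}\Big|\mathrm{p.v.}\int_\R e^{i(av+bv^2)}g(x-v)\,\frac{dv}v\Big|
\]
is bounded on $L^2(\R)$. This gives the bound for $V_N$.

Assume finally that \eqref{nolog} holds with $\frac12\le\sigma<1$. Given $g\in L^2(\R^d)$ and $K\ge1$, let $f=m_\sigma(t\sqrt L)^{-1}[g(K\cdot)]$. By \eqref{size}, $\|f\|_{(\alpha)}\sim\|g(K\cdot)\|$. After a dilation, \eqref{nolog} says that the Fourier multipliers
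\[
\frac{M_{K\rho/2t}(t,K^2|\xi|^2)}{m_\sigma(tK|\xi|)},\qquad\rho>0,
\]
have a maximal operator which is bounded on $L^2(\R^d)$ uniformly in $K$. These multipliers are uniformly bounded by Proposition \ref{scalar}. By \eqref{jump} they converge almost everywhere to $1_{\{|\xi|<\rho\}}$ as $K\to\infty$. Passing to the limit in $L^2$, we get $\|\max_{\rho\in F}|S_\rho g|\|\lesssim\|g\|$ uniformly over finite sets $F$. Monotone convergence and the continuity of $S_\rho g(x)$ in $\rho$ complete the proof.
\end{proof}

\end{document}
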